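\documentclass[12pt]{amsart}
\newtheorem{Thm}{}[section]
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\title{Limit linear series with many sections on chains of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that every chain of $g$ elliptic curves carries, after rational components are inserted, a stable limit linear series of rank four, degree $4g-4$ and dimension $\lfloor g/2\rfloor$. The Brill-Noether number predicts a dimension of at most $4\sqrt g$. We also construct, on every smooth curve, semistable bundles whose theta divisor passes through exponentially many prescribed points with large corank.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a generic complex curve of genus $g$. A line bundle of degree $g-1$ on $C$ has at most $\sqrt g$ independent sections. This case of the Brill-Noether Theorem, like all the others, can be proved by degenerating $C$ to a chain of elliptic curves and bounding the dimension of the limit linear series on the chain (\cite{EH}, \cite{W}).

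For stable bundles of rank $r$ and degree $r(g-1)$ with $k$ sections, the Brill-Noether number is
$$\rho=r^2(g-1)+1-k^2.$$
It is non-negative only if $k\le r\sqrt g$. Bundles with $\rho<0$ do exist on generic curves, and one would like to know how large $k$ can be (see \cite{N} for a survey of the subject).

Teixidor i Bigas \cite{T1} extended limit linear series to higher rank, and they have been a main source of existence results (\cite{T1}, \cite{Z}). In \cite{T2} she used them in the opposite direction. She deduced from the chain the injectivity of the Petri map in rank two with canonical determinant, which gives $k\le\sqrt{6g}$ for such bundles. That result and its method enter the recent work of Farkas and Verra on the birational geometry of $\overline{\mathcal M}_g$ (\cite{F}, \cite{FV}).

The chain has been the natural place to look for such bounds in all ranks, because the other standard specializations already fail in rank two. Curves on $K3$ surfaces carry rank two bundles with about $g/2$ sections (\cite{V}), and rational curves with elliptic tails have a similar defect (\cite{FP}). The object of this paper is to show that from rank four on the chain fails as well, and by the largest order of magnitude that Clifford's Theorem allows. Stability on a chain is defined in \ref{stab}. It implies stability of every smoothing of the bundle.

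\begin{Thm}\label{A} {\bf Theorem.}
On every chain of $g\ge2$ elliptic curves there is, after inserting rational components, a stable limit linear series of rank $4$, degree $4g-4$ and dimension $\lfloor g/2\rfloor$. In every rank $r\ge4$ there is a semistable one of degree $r(g-1)$ and of the same dimension.
\end{Thm}

Rational components of this kind appear in any case when one takes limits of vector bundles (\cite{T2}, Section 3).

The bundles in \ref{A} have no theta divisor, that is, all their twists by line bundles of degree zero have sections. One might hope to recover a bound of order $r\sqrt g$ by leaving out such bundles. This cannot be done uniformly in the rank.

\begin{Thm}\label{B} {\bf Theorem.}
Let $g\ge4$ and $w=\lceil\log_2g\rceil$. On every chain of $g$ elliptic curves there is, after inserting rational components, a semistable limit linear series of some rank $r$, degree $r(g-1)$ and dimension $k$ with
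$$\frac kr=\frac1{2w}\Big\lfloor\frac gw\Big\rfloor ,$$
whose underlying bundle has a theta divisor.
\end{Thm}

The construction behind \ref{B} also works on smooth curves.

\begin{Thm}\label{C} {\bf Theorem.}
Let $C$ be any smooth curve of genus $g\ge2$ and let $e\ge2$. Let $\xi_1,\dots,\xi_m$ be line bundles of degree zero, with $m<\binom{g+e}{e}$. There is a semistable bundle $E$ of slope $g-1$ that has a theta divisor and satisfies
$$h^0(E\otimes\xi_j)\ge\frac{\operatorname{rk}E}{2e},\qquad j=1,\dots,m.$$
\end{Thm}

For comparison, a line bundle $L$ of degree $g-1$ on a very general two-pointed curve $(C,P,Q)$ has $h^0(L(jP-jQ))\ne0$ for at most $g$ integers $j$ (see \cite{P}). Taking $e=g$ in \ref{C}, one finds a bundle with a theta divisor for which $h^0(E(jP-jQ))\ge\operatorname{rk}E/2g$ for $\binom{2g}{g}-1$ integers $j$.

These results do not settle the Brill-Noether problem on the generic smooth curve, as I do not claim that the series in \ref{A} and \ref{B} can be smoothed. They show that, in rank at least four, a bound that is sublinear in $g$ cannot follow from the existence of a limit series on the chain alone.

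In the proof we cut the chain into short pieces. On each piece we place a semistable bundle that has sections in many twists. We then add rational components that make all these sections leave the piece in the same directions, so that consecutive pieces can be glued. The piece used in rank four is a degenerate form of Raynaud's bundle without theta divisor in genus two (\cite{R}). The other pieces come from the linear matrix factorizations of Backelin and Herzog (\cite{BH}). Their use here was suggested by an analogous phenomenon in complexity theory, found by Potechin (\cite{Po}).

\section{Semistable bundles on reducible curves}

A {\it chain} $X$ is obtained from smooth rational or elliptic curves $C_1,\dots,C_M$, with distinct points $P_i,Q_i\in C_i$, by identifying $Q_i$ with $P_{i+1}$. No genericity is assumed. We call $P_1$ and $Q_M$ the ends of $X$. We write $\operatorname{Pic}^0(X)$ for the group of line bundles of degree zero on every component. Let $\eta\in\operatorname{Pic}^0(X)$ be the line bundle with restrictions $\cO_{C_i}(P_i-Q_i)$.

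\begin{Thm}\label{stab} {\bf Definition.}
A sheaf $\cE$ on $X$ with $\chi(\cE)=0$ is semistable if $\chi(S)\le0$ for every subsheaf $S$. A semistable vector bundle of rank $r$ is stable if $\chi(S)<0$ whenever $S$ has the same rank $r'$ on all components and $0<r'<r$. We say that $\cE$ has a theta divisor if $H^0(\cE\otimes\xi)=0$ for general $\xi\in\operatorname{Pic}^0(X)$.
\end{Thm}

As $\chi(\cE)=0$, the first condition is semistability for every polarization. The second is Osserman's $\ell$-stability (\cite{O}). Both pass to the generic fiber of a smoothing, because a subbundle there specializes to a subsheaf of constant rank with the same Euler-Poincar\'e characteristic.

A sheaf with a theta divisor is semistable, since
$$\chi(S)=\chi(S\otimes\xi)\le h^0(\cE\otimes\xi).$$
In particular, a sheaf with no cohomology is semistable. Extensions of semistable sheaves are semistable, by additivity of $\chi$.

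\begin{Thm}\label{piece} {\bf Definition.}
Let $r,N,b$ be positive integers. A piece of type $(r,N,b)$ consists of a chain $Y$ and a semistable vector bundle $G$ on $Y$, of rank $r$ and with $\chi(G)=0$, with the following property. For each integer $j$ with $|j|<b$, there is an $N$-dimensional space
$$U_j\subset H^0(Y,G\otimes\eta^j)$$
that injects into the fiber at each of the points $P_i,Q_i$ of $Y$.
\end{Thm}

The images of the $U_j$ at the ends of $Y$ usually vary with $j$. The next result removes this dependence without changing the genus.

\begin{Thm}\label{pad} {\bf Lemma.}
Let $(Y,G)$ be a piece of type $(r,N,b)$. Let $\widetilde Y$ be obtained by attaching a chain of two rational curves at each end of $Y$. There is a piece $(\widetilde Y,\widetilde G)$ of the same type such that

a) there is a surjection $\widetilde G\to G$ whose kernel is supported on the new components and has no cohomology;

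b) at each end of $\widetilde Y$, the spaces of sections for the various $j$ all span the same subspace of the fiber of $\widetilde G$.
\end{Thm}

\begin{proof}
We describe the construction at one end $P$ of $Y$, the other end being treated in the same way. Let $Z=R\cup R'$ be the two new curves, with $R$ meeting $Y$ at $P$. Let $A$ be the line bundle on $Z$ of degree $1$ on $R$ and degree $-1$ on $R'$. Put
$$H=\cO_Z^{\,N}\oplus A^{\,r-N}.$$
The line bundles $\cO_Z(-P)$ and $A(-P)$ have bidegrees $(-1,0)$ and $(0,-1)$, so they have no cohomology. Hence $H(-P)$ has no cohomology, and every vector $(v,v')\in H_P$ extends to a unique section of $H$. Every section of $A$ vanishes on $R'$. The extension therefore has first component $v$ everywhere, and equals $(v,0)$ on $R'$.

Glue $G$ to $H$ by a general isomorphism $G_P\cong H_P$. The contribution of $Z$ to the kernel in a) is $H(-P)$. This proves a), and shows that $\widetilde G$ is semistable with $\chi(\widetilde G)=0$.

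The $U_j$ span finitely many $N$-dimensional subspaces of $G_P$. As the gluing is general, each of them projects isomorphically onto the fiber of $\cO_Z^N$. The bundle $\eta$ is trivial on $Z$, so the sections in $U_j$ extend uniquely over $Z$. A non-zero section in $U_j$ has $v\ne0$, so its extension vanishes nowhere on $Z$. At the new end, the extensions span the fiber of $\cO_Z^N$, whatever the value of $j$.
\end{proof}

\section{Limit linear series obtained from pieces}

We use the definition of \cite{T1}, as recalled in \cite{T2}, Section 3.

\begin{Thm}\label{lls} {\bf Definition.}
A limit linear series of rank $r$, degree $d$ and dimension $k$ on a chain consists of bundles $E_i$ of rank $r$ on the $C_i$, subspaces $V_i\subset H^0(E_i)$ of dimension $k$, and identifications of the projectivized fibers at the nodes. One requires, for some positive integer $a$, that

a) $\sum_i\deg E_i-r(M-1)a=d$;

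b) at each node there are bases $s_i^t$ of $V_i$ and $s_{i+1}^t$ of $V_{i+1}$ with $\operatorname{ord}_{Q_i}s_i^t+\operatorname{ord}_{P_{i+1}}s_{i+1}^t\ge a$;

c) the sections of $E_i(-aP_i)$ and of $E_i(-aQ_i)$ are determined by their values at the nodes.
\end{Thm}

In our examples, the $E_i$ are twists at the nodes of the restrictions of a vector bundle $\cE$ on the chain, and the identifications are those of $\cE$. We call $\cE$ the underlying bundle, and we call the series stable or semistable if $\cE$ is.

The examples satisfy more than is required above. Each $V_i$ has a single basis adapted to the orders of vanishing at both $P_i$ and $Q_i$. Equality holds in b), and the leading terms of $s_i^t$ and $s_{i+1}^t$ glue.

\begin{Thm}\label{glue} {\bf Proposition.}
Let a chain of $g$ elliptic curves consist of consecutive subchains $Y_1,\dots,Y_b$, possibly followed by further components. Assume that each $Y_\beta$ carries a bundle $G_\beta$ that makes it a piece of type $(r,N,b)$. Then, after inserting rational components, there is a semistable limit linear series of rank $r$, degree $r(g-1)$ and dimension $bN$.

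If one of the $G_\beta$ is stable, the series is stable. If all the $G_\beta$ have theta divisors, so does the underlying bundle.
\end{Thm}

\begin{proof}
Replace each $(Y_\beta,G_\beta)$ by the piece $(\widetilde Y_\beta,\widetilde G_\beta)$ of \ref{pad}. Call the resulting chain $X=C_1\cup\dots\cup C_M$, and let $P^\beta$ be the first end of $\widetilde Y_\beta$.

We first define the bundle $\cE$. Its restrictions are
$$\cE|_{\widetilde Y_1}=\widetilde G_1,\qquad
\cE|_{\widetilde Y_\beta}=\widetilde G_\beta(P^\beta)\quad(\beta\ge2).$$
On each remaining component $C_i$ we take $L_i(P_i)^{\oplus r}$, with $L_i$ general of degree zero. Between consecutive pieces we choose a gluing that matches the two subspaces given by \ref{pad} b). The other gluings are arbitrary.

Filter $\cE$ by the subsheaves of sections vanishing on initial parts of the chain, and refine the filtration using \ref{pad} a). The quotients are the $G_\beta$, the $L_i^{\oplus r}$, and sheaves with no cohomology supported on rational components. Hence $\chi(\cE)=0$, so that $\deg\cE=r(g-1)$, and $\cE$ is semistable. Twisting the filtration by a general element of $\operatorname{Pic}^0(X)$ gives the statement on theta divisors.

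A subsheaf $S\subset\cE$ of constant rank $r'$ induces a subsheaf of each quotient, and the one induced in $G_\beta$ has constant rank $r'$. If $G_\beta$ is stable and $0<r'<r$, adding the Euler-Poincar\'e characteristics gives $\chi(S)<0$.

We now construct the sections. Write $\cE_i=\cE|_{C_i}$ and fix $t$ with $0\le t<b$. Define integers $n_1^t,\dots,n_{M+1}^t$ by $n_1^t=-t$ and
$$n_{i+1}^t=\begin{cases}\beta-1-t&\text{if }C_i\subset\widetilde Y_\beta,\\
b-1-t&\text{if $C_i$ is one of the remaining components.}\end{cases}$$
We claim that there are $N$-dimensional spaces
$$U_i^t\subset H^0\big(C_i,\ \cE_i(n_i^tP_i-n_{i+1}^tQ_i)\big)$$
that inject into the fibers at $P_i$ and $Q_i$, and such that $U_i^t$ and $U_{i+1}^t$ span the same subspace of the fiber of $\cE$ at their common node.

For $C_i\subset\widetilde Y_\beta$, put $j=\beta-1-t$, so that $|j|<b$. The bundle in the last display is then the restriction of $\widetilde G_\beta\otimes\eta^j$. This includes the first component of a piece with $\beta\ge2$, where $n_i^t=j-1$ and $\cE_i$ has the additional twist by $P^\beta$. We take for $U_i^t$ the restriction of the space $U_j$ of that piece. The spaces match at the nodes inside a piece, and they match between pieces by the choice of gluing.

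On a remaining component, the bundle is a sum of $r$ copies of a general line bundle of degree one. The section of this line bundle vanishes at neither $P_i$ nor $Q_i$. So the subspace arriving at $P_i$ extends to a space $U_i^t$ as required. This proves the claim.

Choose an integer $h\ge b$ larger than the slope of every subbundle of every $\cE_i$. Put
$$a=Mh,\qquad E_i=\cE_i\big((i-1)hP_i+(M-i)hQ_i\big).$$
Then $\sum\deg E_i=\deg\cE+r(M-1)a$, which is \ref{lls} a). The bundles $E_i(-aP_i)$ and $E_i(-aQ_i)$ are twists of $\cE_i$ by line bundles of degree $-h$. They have no sections, which gives \ref{lls} c).

As a rational section of $E_i$, a non-zero element of $U_i^t$ has orders
$$(i-1)h-n_i^t\ \text{ at }P_i,\qquad (M-i)h+n_{i+1}^t\ \text{ at }Q_i.$$
These are non-negative, because $|n_i^t|<h$, $n_1^t\le0$ and $n_{M+1}^t\ge0$. So $U_i^t\subset H^0(E_i)$. Different values of $t$ give different orders. Therefore
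$$V_i=\bigoplus_{t=0}^{b-1}U_i^t$$
is a subspace of $H^0(E_i)$ of dimension $bN$.

Choose a basis of each $U_1^t$ and carry it along the chain by matching leading terms at the nodes. The orders on the two sides of a node add up to $(M-i)h+ih=a$. This gives \ref{lls} b), with equality.
\end{proof}

\section{Bundles with sections in many twists}

It remains to produce pieces. The first one has genus two and works for all $b$.

\begin{Thm}\label{four} {\bf Proposition.}
A chain $Y=C_1\cup C_2$ of two elliptic curves carries a stable bundle $G$ such that $(Y,G)$ is a piece of type $(4,1,b)$ for every $b$.
\end{Thm}

\begin{proof}
Let $x$ be the node. Let $F_i$ be a stable bundle of rank two and degree one on $C_i$ (\cite{A}), and let $W_i$ be its fiber at $x$. Define $G$ by
$$G|_{C_1}=F_1\otimes W_2,\qquad G|_{C_2}=W_1\otimes F_2,$$
glued by the identity of $W_1\otimes W_2$. Then $\chi(G)=2+2-4=0$.

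For any $j$, the bundle $F_i(jP_i-jQ_i)$ is stable of degree one, so it has a non-zero section $s_i$. This section has no zeros, since a zero would give a line subbundle of positive degree. The pair
$$\big(s_1\otimes s_2(x),\ s_1(x)\otimes s_2\big)$$
is then a nowhere vanishing section of $G\otimes\eta^j$. We let $U_j$ be its span.

We check stability. Let $S\subset G$ be a subsheaf, and let $S_i\subset G|_{C_i}$ be the subbundle it generates generically, of rank $r_i$. Then $S$ has finite colength in the sheaf of pairs of sections of $S_1$ and $S_2$ that agree at $x$. Both restrictions of $G$ are semistable of slope $1/2$. Hence
$$\chi(S)\le\deg S_1+\deg S_2-\dim\big((S_1)_x+(S_2)_x\big)
\le\frac{r_1+r_2}2-\max(r_1,r_2)\le0.$$

Assume that $\chi(S)=0$ and $0<r_1=r_2<4$. Then both $S_i$ have slope $1/2$, and $(S_1)_x=(S_2)_x$. As the $F_i$ are stable, the first condition forces
$$S_1=F_1\otimes\ell_2,\qquad S_2=\ell_1\otimes F_2$$
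for lines $\ell_i\subset W_i$. But $W_1\otimes\ell_2\ne\ell_1\otimes W_2$, which contradicts the second condition.
\end{proof}

For bundles with a theta divisor we need the following result of Backelin and Herzog (\cite{BH}, see also \cite{HUB}).

\begin{Thm}\label{mf} {\bf Theorem.}
Let $f$ be a homogeneous polynomial of degree $e\ge2$. For some $N\ge1$ there are $N\times N$ matrices of linear forms $T_1,\dots,T_e$ with $T_1T_2\cdots T_e=f\cdot I_N$.
\end{Thm}

\begin{Thm}\label{theta} {\bf Proposition.}
Let $Y$ be either a smooth curve of genus $w\ge2$ or a chain of $w\ge2$ elliptic curves. Let $e\ge2$ and let $\xi_1,\dots,\xi_m\in\operatorname{Pic}^0(Y)$, with $m<\binom{w+e}{e}$. For some $N\ge1$ there is a bundle $G$ of rank $2eN$ with $\chi(G)=0$ that has a theta divisor and satisfies
$$h^0(G\otimes\xi_j)\ge N,\qquad j=1,\dots,m.$$
If $Y$ is a chain, each $H^0(G\otimes\xi_j)$ injects into the fiber at each of the points $P_i,Q_i$.
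\end{Thm}

\begin{proof}
Choose general line bundles $A,A'$ of degree $w$. If $Y$ is a chain, choose them of degree one on each component. There is a dense open set $\Omega\subset\operatorname{Pic}^0(Y)$ such that, for $\xi\in\Omega$,
$$H^0(A\otimes\xi)=\langle s_\xi\rangle,\qquad H^0(A'\otimes\xi^{-1})=\langle s'_\xi\rangle$$
are one-dimensional. In the case of a chain we also require that $s_\xi$ and $s'_\xi$ vanish at none of the $P_i,Q_i$. As $A$ and $A'$ are general, we may assume that $\Omega$ contains all the $\xi_j$.

Put $W=H^0(A\otimes A')$. The bundle $A\otimes A'$ is non-special. For a smooth curve this follows from its degree. For a chain it follows because its restrictions are non-special and have no base points. So $\dim W=w+1$. Consider the map
$$\varphi:\Omega\longrightarrow\mathbf P^w,\qquad\xi\longmapsto[s_\xi s'_\xi],$$
to the space of lines in $W$. Its fibers are finite. Indeed, the divisor of $s_\xi s'_\xi$ is supported on finitely many smooth points, the divisor of $s_\xi$ is a part of it, and the latter determines $\xi$. As $\dim\Omega=w$, the map $\varphi$ is dominant.

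Since $m<\binom{w+e}{e}$, there is a non-zero form $f$ of degree $e$ on $W$ that vanishes at all the $\varphi(\xi_j)$. Take $T_1,\dots,T_e$ as in \ref{mf}, and let $T$ be their block diagonal sum, of size $eN$. At a point where $f\ne0$, the matrix $T$ is invertible. At a point where $f=0$, the product of the $T_i$ is zero. Their coranks then add up to at least $N$, so $T$ has corank at least $N$.

Put $B=\omega_Y\otimes A'^{-1}$. By Serre duality, $\operatorname{Ext}^1(A,B)=W^*$. So the matrix $T$ defines an extension
$$0\to B^{\oplus eN}\to G\to A^{\oplus eN}\to0.$$
As $\chi(A)=1$ and $\chi(B)=-1$, we have $\chi(G)=0$.

For $\xi\in\Omega$, the space $H^1(B\otimes\xi)$ is dual to $\langle s'_\xi\rangle$, and $H^0(B\otimes\xi)=0$. In the bases given by $s_\xi$ and $s'_\xi$, the connecting map of the twisted sequence is the matrix $T$ evaluated at $s_\xi s'_\xi$. Hence
$$H^0(G\otimes\xi)\cong\ker T(s_\xi s'_\xi).$$
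This space has dimension at least $N$ for $\xi=\xi_j$. It is zero for general $\xi$, because $\varphi$ is dominant.

Finally, a non-zero section of $G\otimes\xi_j$ maps to a section $s_{\xi_j}\otimes v$ of $(A\otimes\xi_j)^{\oplus eN}$ with $v\ne0$. On a chain it therefore vanishes at none of the $P_i,Q_i$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of \ref{A}]
Put $b=\lfloor g/2\rfloor$ and group the first $2b$ elliptic curves in consecutive pairs. By \ref{four}, each pair is a piece of type $(4,1,b)$ with a stable bundle. Then \ref{glue} gives a stable limit linear series of rank $4$, degree $4g-4$ and dimension $b$.

For $r>4$, add to the bundle on each pair $r-4$ copies of a line bundle with no cohomology, for instance a general one of bidegree $(0,1)$. This gives pieces of type $(r,1,b)$, and \ref{glue} applies again.
\end{proof}

\begin{proof}[Proof of \ref{B}]
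Put $b=\lfloor g/w\rfloor$ and take $b$ consecutive subchains of $w$ elliptic curves each. As $w\ge2$, we have
$$2b-1<g\le2^w\le\binom{2w}{w}.$$
So on each subchain we can apply \ref{theta}, with $e=w$, to the line bundles $\eta^j$ with $|j|<b$. Replacing each of the resulting bundles by a direct sum of copies of itself, we may assume that $N$ is the same for all the subchains. We obtain $b$ pieces of type $(2wN,N,b)$ whose bundles have theta divisors. By \ref{glue}, there is a limit linear series as required, with $r=2wN$ and $k=bN$.
\end{proof}

\begin{proof}[Proof of \ref{C}]
Apply \ref{theta} with $Y=C$ and take $E=G$. This bundle has slope $g-1$ because $\chi(E)=0$, and it is semistable because it has a theta divisor. Moreover $h^0(E\otimes\xi_j)\ge N=\operatorname{rk}E/2e$.
\end{proof}

\end{document}
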